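\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\w}{\mathbf{w}}
\allowdisplaybreaks

\begin{document}

\title[The critical line of the Barnes zeta-function]{The mean square and the critical line of the Barnes multiple zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be the $\mathbb{Q}$-rank of the periods of the Barnes $r$-ple zeta-function. For all algebraic periods, and for almost all real periods, we determine the exponent of its mean square on every vertical line, and prove a mean value formula in the optimal half-plane $\Re s>r-d/2$. When $r=d=2$, we also show that half of the zeros cluster at $\Re s=1$ and the other half at $\Re s=0$.
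\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec-1}

We write $s=\sigma+it$ for a complex variable, $\|x\|$ for the distance from $x\in\mathbb{R}$ to the nearest integer, and $\varepsilon$ for an arbitrarily small positive number, which may change from line to line.

Let $a>0$ and $\w=(w_1,\dots,w_r)\in\mathbb{R}_{>0}^r$. The multiple zeta-function of Barnes \cite{Ba} with periods $\w$ is
\begin{equation}\label{1-1}
\zeta_r(s)=\sum_{m_1,\dots,m_r\geq 0}\frac{1}{(a+m_1w_1+\cdots+m_rw_r)^s}=\sum_{\lambda}\frac{c(\lambda)}{\lambda^s},
\end{equation}
where $\lambda$ runs over the distinct values of $a+m_1w_1+\cdots+m_rw_r$ and $c(\lambda)$ is the multiplicity of $\lambda$. The series converges absolutely for $\sigma>r$, and extends to a meromorphic function whose poles lie among $1,\dots,r$. For a non-empty set $J\subset\{1,\dots,r\}$, let $d(J)$ be the dimension of the $\mathbb{Q}$-vector space spanned by the $w_j$ $(j\in J)$, and put $d=d(\{1,\dots,r\})$. We study
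\[
M(\sigma,T)=\int_2^T|\zeta_r(\sigma+it)|^2dt,\qquad
\mu(\sigma)=\limsup_{t\to\infty}\frac{\log|\zeta_r(\sigma+it)|}{\log t}.
\]

The critical line of the Riemann zeta-function is the boundary of the half-plane in which its mean square is of order $T$. The problem considered here is to find the corresponding line for \eqref{1-1}, and the size of $M(\sigma,T)$ on both sides of it.

The range $\sigma>r-1/2$ was studied by Miyagawa \cite{Mi1} for $r=2$ and by Miyagawa and Murahara \cite{MM}. It is also the range given by the general mean value theorem of Broucke and Hilberdink \cite{BH}. If $d=1$, then $\zeta_r(s)$ reduces to Hurwitz zeta-functions and the critical line is $\sigma=r-1/2$; see Miyagawa \cite{Mi3}. For $d\geq2$ the same paper obtains only $M(\sigma,T)\ll T^{2r-2\sigma+1}$ $(r-1<\sigma<r)$, and identifies the off-diagonal terms as the obstacle. When $r=2$ and $w_2/w_1$ is an algebraic irrational, the functional equation gives $\mu(\sigma)\leq(2-\sigma)/4$ for $0\leq\sigma\leq2$ (see \cite{Mi2}). Recently Miyagawa \cite{Mi4} formulated an analogue of the Lindel\"of hypothesis for $\sigma\geq r-d/2$, leaving open whether $\sigma=r-d/2$ is a critical line. As far as we know, the bound $M(\sigma,T)\ll T^{1+\varepsilon}$ has not been proved on any line $\sigma<r-1/2$, for any choice of periods.

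We say that $\w$ is \emph{of Roth type} if
\begin{equation}\label{Roth}
\prod_{j\in B\setminus\{l\}}\left\|\frac{nw_j}{w_l}\right\|\gg_{\varepsilon} n^{-1-\varepsilon}\qquad(n=1,2,\dots)
\end{equation}
for every $\varepsilon>0$, every set $B$ with $d(B)=|B|\geq2$, and every $l\in B$. By Schmidt's theorem \cite[Theorem 1]{Sch}, this holds whenever the ratios $w_j/w_l$ are algebraic, whatever linear relations they satisfy. By the Borel--Cantelli lemma, it also holds for almost all positive $\w$ in any subspace of $\mathbb{R}^r$ defined over $\mathbb{Q}$.

Since $c(\lambda)\ll\lambda^{r-d}$, we have
\begin{equation}\label{1-3}
\sum_{\lambda\leq x}c(\lambda)\ll x^r,\qquad \sum_{\lambda\leq x}c(\lambda)^2\ll x^{2r-d}.
\end{equation}
Hence $Z(\sigma)=\sum_\lambda c(\lambda)^2\lambda^{-2\sigma}$ converges for $\sigma>r-d/2$.

\begin{theorem}\label{T-1}
If $\w$ is of Roth type and $r-d/2<\sigma\leq r$, then
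\[
M(\sigma,T)=Z(\sigma)T+O\bigl(T^{2(r-\sigma)/d+\varepsilon}\bigr).
\]
\end{theorem}

To describe the remaining lines, put
\[
\psi(\sigma)=\max_{J\neq\emptyset}\frac{|J|-\sigma}{d(J)},\qquad
\nu(\sigma)=\max\Bigl\{0,\ \psi(\sigma)-\frac12\Bigr\}.
\]
The function $\psi$ is strictly decreasing. For $p\geq1$ we have $p|J|-d(J)\leq pr-d$, whence $\psi(r-d/p)=1/p$. Thus $\nu(\sigma)>0$ exactly when $\sigma<r-d/2$, and $\nu(\sigma)\geq1/2$ exactly when $\sigma\leq r-d$.

\begin{theorem}\label{T-2}
{\rm(i)} If $\w$ is of Roth type, then for every real $\sigma$,
\[
M(\sigma,T)=T^{1+2\nu(\sigma)+o(1)}\qquad(T\to\infty).
\]
Moreover $\mu(\sigma)=\nu(\sigma)$ for $\sigma\leq r-d$, and $\mu(\sigma)\leq(r-\sigma)/(2d)$ for $r-d\leq\sigma\leq r$.

{\rm(ii)} For arbitrary $\w$ and every real $\sigma$,
\[
\limsup_{T\to\infty}\frac{\log M(\sigma,T)}{\log T}\geq1+2\nu(\sigma),
\]
and consequently $\mu(\sigma)\geq\nu(\sigma)$.
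\end{theorem}

These two theorems show that $\sigma=r-d/2$ is the critical line for all periods of Roth type. For linearly independent periods we have
\[
\nu(\sigma)=\max\Bigl\{0,\ \frac12-\frac{\sigma}{r},\ \frac12-\sigma\Bigr\},
\]
and the range of the mean value formula is extended from $\sigma>r-1/2$ to $\sigma>r/2$. In general $\nu$ depends on more than $r$ and $d$. For instance, if $\w=(1,\sqrt2,1+\sqrt2,\sqrt3)$, then its graph has corners at $\sigma=-1$, $1$ and $5/2$.

Some Diophantine hypothesis is necessary. For $r=2$ we can say exactly how the answer depends on the periods. The \emph{type} $\tau\in[1,\infty]$ of an irrational number $\omega$ is the supremum of those $\tau'$ for which $\|n\omega\|\leq n^{-\tau'}$ holds infinitely often. The pair $(1,\omega)$ is of Roth type if and only if $\tau=1$.

\begin{theorem}\label{T-3}
Let $r=2$, and let $w_2/w_1$ be irrational of type $\tau$.

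{\rm(i)} For every real $\sigma$,
\[
\limsup_{T\to\infty}\frac{\log M(\sigma,T)}{\log T}
=\max\Bigl\{1,\ 2-2\sigma,\ \frac{2\tau}{\tau+1}(2-\sigma)\Bigr\},
\]
where $\tau/(\tau+1)=1$ if $\tau=\infty$. In particular, this exponent equals $1$ exactly when $\sigma\geq\frac32-\frac1{2\tau}$.

{\rm(ii)} If $w_2/w_1$ has bounded partial quotients, then
\[
M(1,T)=\frac{T\log T}{2w_1w_2}+O(T).
\]
\end{theorem}

Almost all non-trivial zeros of the Riemann zeta-function lie close to its critical line, by the theorem of Bohr and Landau (see \cite[Chapter IX]{Ti}). Our last result shows that the zeros of the Barnes double zeta-function are shared equally between two lines.

\begin{theorem}\label{T-4}
Let $r=2$, and let $w_2/w_1$ be irrational of type $1$. Fix $0<\delta<1/2$ and $C\geq2$. Among the zeros $\beta+i\gamma$ of $\zeta_2(s)$ with $|\beta|\leq C$ and $0<\gamma\leq T$, counted with multiplicity, each of the conditions
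\[
|\beta|<\delta,\qquad |\beta-1|<\delta
\]
is satisfied by $(1+o(1))\frac{T}{4\pi}\log T$ zeros. The number of the remaining ones is $o(T\log T)$.
\end{theorem}

\begin{remark}
An analogue of the Lindel\"of hypothesis considered in \cite{Mi2} is the bound $\zeta_2(\sigma+it)\ll t^\varepsilon$ for $1/2\leq\sigma\leq2$. By Theorem \ref{T-2}, this bound fails for every $\sigma<1$. For periods of Roth type, our results suggest that $\mu(\sigma)=\nu(\sigma)$ for all $\sigma$, and that the zeros cluster at the corners of $\nu$, in numbers proportional to the jumps of $\nu'$. We do not prove the former statement for $r-d<\sigma<r$, nor the latter for $r\geq3$.
\end{remark}

In Section \ref{sec-2} we express the mean square as an integral of the generating function of $c(\lambda)$ along a ray close to its poles. This device is classical for the Riemann zeta-function (see \cite[Chapter VII]{Ti}), and it replaces the off-diagonal terms by small denominators. We estimate these in Section \ref{sec-3}. The same denominators occur in the lattice point problem for triangles and simplices, studied by Hardy and Littlewood \cite{HL}; Schmidt's theorem has been applied to that problem by Borda \cite{Bo} and Skriganov \cite{Sk}. Theorems \ref{T-1}, \ref{T-2} and \ref{T-3} are proved in Sections \ref{sec-4}, \ref{sec-5} and \ref{sec-6}. Theorem \ref{T-4} requires a lower bound valid near most ordinates, which a mean square does not provide. We obtain it in Section \ref{sec-7} by isolating a single pair of poles, and complete the proof in Section \ref{sec-8}.

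\section{An integral formula}\label{sec-2}

Multiplying $a$ and $\w$ by $c>0$ multiplies $\zeta_r(s)$ by $c^{-s}$, so from now on we assume that $\max_jw_j=1$. Implied constants may depend on $a$, $\w$, $\sigma$ and $\varepsilon$. In this section and the next, they are uniform for $\sigma$ in any bounded interval.

Put
\[
D(z)=e^{-az}\prod_{j=1}^r(1-e^{-w_jz})^{-1},
\]
so that $D(z)=\sum_\lambda c(\lambda)e^{-\lambda z}$ for $\Re z>0$. For $T\geq2$, let $\kappa=2\pi(T^{-1}+i)$ and $\theta=\arctan(1/T)$. Thus $\arg\kappa=\pi/2-\theta$. Define
\[
F(s)=\int_{1/2}^\infty D(\kappa y)y^{s-1}dy,\qquad
I_p(\sigma,T)=\int_{1/2}^\infty|D(\kappa y)|^py^{p\sigma-1}dy.
\]
Since $|1-e^{-w_j\kappa y}|\asymp\|w_jy\|+\min(1,y/T)$, we have
\begin{equation}\label{2-1}
|D(\kappa y)|\asymp
\begin{cases}
\prod_{j}(\|w_jy\|+y/T)^{-1}&(1/2\leq y\leq2T),\\
e^{-2\pi ay/T}&(y\geq T/2).
\end{cases}
\end{equation}
In particular $F$ is entire, and the range $y\geq T/2$ contributes $\asymp T^{p\sigma}$ to $I_p(\sigma,T)$.

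\begin{lemma}\label{L-2}
For arbitrary $\w$ and $T\geq2$, we have
\begin{align}
\max_{T\leq t\leq2T}|\zeta_r(\sigma+it)|&\ll T^{1/2-\sigma}(1+I_1(\sigma,T)),\label{2-2}\\
\int_T^{2T}|\zeta_r(\sigma+it)|^2dt&\ll T^{1-2\sigma}(1+I_2(\sigma,T)),\label{2-3}\\
I_2(\sigma,T)&\ll1+\int_2^\infty|\zeta_r(\sigma+it)|^2t^{2\sigma-1}e^{-t/T}dt.\label{2-4}
\end{align}
\end{lemma}

\begin{proof}
For $\sigma>r$, termwise integration gives
\[
\kappa^{-s}\Gamma(s)\zeta_r(s)=\int_0^\infty D(\kappa y)y^{s-1}dy.
\]
Write $D(z)=\sum_{k\geq-r}b_kz^k$ for $0<|z|<2\pi$. Since $\pi<|\kappa|/2<4$, we obtain
\begin{equation}\label{2-5}
\kappa^{-s}\Gamma(s)\zeta_r(s)=F(s)+2^{-s}\sum_{k\geq-r}\frac{b_k(\kappa/2)^k}{s+k}.
\end{equation}
This identity extends to all $s$, and its last term is $O(1/|t|)$ for $|t|\geq1$, uniformly in $T$. By Stirling's formula,
\begin{equation}\label{2-6}
|\kappa^{-s}\Gamma(s)|\asymp|t|^{\sigma-1/2}e^{-\theta|t|}\qquad(t\geq1),
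\end{equation}
and the same upper bound holds for $t\leq-1$. We have $|F(s)|\leq I_1(\sigma,T)$, while Plancherel's theorem gives
\[
\int_{-\infty}^\infty|F(\sigma+it)|^2dt=2\pi I_2(\sigma,T).
\]
These facts imply \eqref{2-2} and \eqref{2-3}.

By \eqref{2-5}, $F$ is bounded uniformly in $T$ on the boundary of any fixed rectangle whose horizontal sides lie on $t=\pm2$ and whose vertical sides have non-integral abscissae. Hence it is bounded inside. Now \eqref{2-4} follows from \eqref{2-5} and \eqref{2-6}, because $2\theta\geq1/T$ and $|\zeta_r(\bar s)|=|\zeta_r(s)|$.
\end{proof}

\section{The upper bound}\label{sec-3}

\begin{prop}\label{P-3}
If $\w$ is of Roth type, then
\begin{align}
\int_T^{2T}|\zeta_r(\sigma+it)|^2dt&\ll T^{1+2\nu(\sigma)+\varepsilon}\qquad(T\geq2),\label{3-1}\\
\zeta_r(\sigma+it)&\ll t^{\max\{1/2,\nu(\sigma)\}+\varepsilon}\qquad(t\geq2).\label{3-2}
\end{align}
For arbitrary $\w$, the same estimates hold with $\max\{0,r-\sigma-1/2\}$ in place of $\nu(\sigma)$.
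\end{prop}

\begin{proof}
Let $\w$ be of Roth type. We show that, for $p=1,2$,
\begin{equation}\label{3-3}
I_p(\sigma,T)\ll T^{p\sigma+\max\{0,p\psi(\sigma)-1\}+\varepsilon}.
\end{equation}
The exponent is positive because $\psi(\sigma)\geq1-\sigma$, so \eqref{3-1} and \eqref{3-2} will follow from Lemma \ref{L-2}.

It suffices to consider $K\leq y\leq2K$, where $K$ is a power of $2$ with $1/2\leq K\leq T$. Put $X=T/K$. For each such $y$ and each $j$, let $H_j\geq1$ be the largest power of $2$ satisfying $H_j\leq X$ and $\|w_jy\|\leq1/H_j$. Then $D(\kappa y)\ll H_1\cdots H_r$ by \eqref{2-1}. There are $O(T^\varepsilon)$ possibilities for $(K,H_1,\dots,H_r)$. Fix one of them for which the corresponding set $E$ of $y$ is not empty, and renumber the periods so that $H_1\geq\cdots\geq H_r$. Put
\[
d_0=0,\quad d_k=d(\{1,\dots,k\}),\quad B=\{k:d_k>d_{k-1}\},\quad Q=\prod_{j\in B}H_j.
\]
Then $1\in B$ and $d(B)=|B|$. We claim that
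\begin{equation}\label{3-4}
Q\ll T^\varepsilon KH_1,\qquad \operatorname{meas}E\ll T^\varepsilon K/Q.
\end{equation}

This is clear if $B=\{1\}$, so let $|B|\geq2$. For $y\in E$, let $n$ be an integer nearest to $w_1y$. If $n=0$ for some $y\in E$, then $\|w_1y\|\geq w_1/2$, so all $H_j$ are bounded and \eqref{3-4} is trivial. Otherwise every $n$ which occurs satisfies $1\leq n\leq3K$ and
\[
\left\|\frac{nw_j}{w_1}\right\|\leq\|w_jy\|+\frac{w_j}{w_1}\|w_1y\|\ll\frac1{H_j}.
\]
Let $m$ be one of these integers, or a positive difference of two of them. Then
\[
\prod_{j\in B\setminus\{1\}}\|mw_j/w_1\|\ll H_1/Q,
\]
so $m\gg T^{-\varepsilon}Q/H_1$ by \eqref{Roth}. This gives the first part of \eqref{3-4}. It also shows that only $O(T^\varepsilon KH_1/Q)$ integers $n$ occur. Each of them accounts for a subset of $E$ of measure $O(1/H_1)$, and the second part follows.

Now put $H_{r+1}=1$, $P_1=X/H_2$ and $P_k=H_k/H_{k+1}$ $(2\leq k\leq r)$. All $P_k$ are at least $1$, and
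\[
\prod_kP_k=X,\qquad \prod_kP_k^{k}=\frac{X}{H_1}\prod_jH_j,\qquad
\prod_kP_k^{d_k}=\frac{X}{H_1}Q\ll T^{1+\varepsilon}.
\]
Since $H_1\leq X$ and $k-\sigma\leq d_k\psi(\sigma)$, the contribution of $E$ to $I_p(\sigma,T)$ is
\begin{align*}
&\ll T^{p\sigma+\varepsilon}X^{-p\sigma}\frac{(H_1\cdots H_r)^p}{Q}
\leq T^{p\sigma+\varepsilon}\prod_kP_k^{p(k-\sigma)-d_k}\\
&\leq T^{p\sigma+\varepsilon}\Bigl(\prod_kP_k^{d_k}\Bigr)^{\max\{0,p\psi(\sigma)-1\}}.
\end{align*}
This proves \eqref{3-3}.

For arbitrary $\w$ we repeat the argument with $B=\{1\}$ and with every $d_k$ $(k\geq1)$ replaced by $1$. Then \eqref{Roth} is not needed, and $r-\sigma$ takes the place of $\psi(\sigma)$.
\end{proof}

\begin{remark}
By the Phragm\'en--Lindel\"of principle, the last assertion gives $\mu(\sigma)\leq(r-\sigma)/2$ for $r-1\leq\sigma\leq r$ and every $\w$. This includes the bound $\zeta_r(\sigma+it)\ll t^{1/2}$ for $r-1<\sigma\leq r-1/2$, which is proposed at the end of \cite{Mi4}.
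\end{remark}

\section{Proof of Theorem \ref{T-1}}\label{sec-4}

Fix a smooth function $V:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $T\geq2$, put
\[
X=T^{1/d},\qquad A(s)=\sum_\lambda\frac{c(\lambda)V(\lambda/X)}{\lambda^s},\qquad R(s)=\zeta_r(s)-A(s).
\]

\begin{lemma}\label{L-4}
Let $\sigma_1\notin\mathbb{Z}$, and suppose that $M(\sigma_1,U)\ll U^b$ for $U\geq2$, where $1\leq b\leq2$. Then, uniformly for $u$ in any compact subset of $(\sigma_1,\infty)$,
\[
\max_{T\leq t\leq2T}|R(u+it)|^2+\int_T^{2T}|R(u+it)|^2dt\ll X^{2(\sigma_1-u)}T^b.
\]
\end{lemma}

\begin{proof}
The Mellin transform $\widetilde V(z)$ has a simple pole at $z=0$ with residue $1$. It is holomorphic elsewhere, and decays faster than any power of $|\Im z|$ in vertical strips. Let $s=u+it$ with $T\leq t\leq 2T$. In the formula
\[
A(s)=\frac1{2\pi i}\int_{(c)}\zeta_r(s+z)\widetilde V(z)X^zdz\qquad(c\ \text{large})
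\]
we move the path to $\Re z=\sigma_1-u$. The residue at $z=0$ is $\zeta_r(s)$, and those at $z=k-s$ $(1\leq k\leq r)$ are $O(T^{-N})$ for any $N$. By the Cauchy--Schwarz inequality,
\[
|R(s)|^2\ll X^{2(\sigma_1-u)}\int_{-\infty}^\infty\frac{|\zeta_r(\sigma_1+iv)|^2}{(1+|v-t|)^4}dv+T^{-N}.
\]
Both estimates follow from this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
Write $\sigma_c=r-d/2$, so that $X^{2\sigma_c}T=X^{2r}$. By \eqref{3-1}, we may apply Lemma \ref{L-4} with $b=1+\varepsilon$ and with $\sigma_1>\sigma_c$ arbitrarily close to $\sigma_c$. For $\sigma\leq u\leq2\sigma-\sigma_c$, this gives
\begin{equation}\label{4-1}
\max_{T\leq t\leq2T}|R(u+it)|^2+\int_T^{2T}|R(u+it)|^2dt\ll X^{2(r-u)}T^\varepsilon.
\end{equation}

Next we consider $A(s)$. Choose $B$ with $d(B)=|B|=d$, and $l\in B$. If $d\geq2$, then \eqref{Roth} gives $\max_{j\in B}\|nw_j/w_l\|\gg n^{-1/(d-1)-\varepsilon}$. By Khintchine's transference principle \cite[Chapter V]{Ca}, it follows that
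\[
\Bigl|\sum_{j\in B}h_jw_j\Bigr|\gg\bigl(\max_j|h_j|\bigr)^{1-d-\varepsilon}
\]
for integers $h_j$ which are not all zero. For $d=1$ this is trivial. A fixed positive integral multiple of each period is an integral combination of the $w_j$ $(j\in B)$. Hence
\begin{equation}\label{4-2}
|\log(\lambda'/\lambda)|\gg\lambda^{-d-\varepsilon}\qquad(\lambda'\neq\lambda).
\end{equation}
The theorem of Montgomery and Vaughan \cite[Corollary 2]{MV} states that
\[
\int_T^{2T}\Bigl|\sum_ka_ke^{ix_kt}\Bigr|^2dt=\sum_k|a_k|^2\bigl(T+O(\delta_k^{-1})\bigr),
\qquad\delta_k=\min_{j\neq k}|x_j-x_k|,
\]
for distinct real numbers $x_k$. Therefore
\begin{equation}\label{4-3}
\int_T^{2T}|A(u+it)|^2dt=\sum_\lambda\frac{c(\lambda)^2V(\lambda/X)^2}{\lambda^{2u}}\bigl(T+O(\lambda^{d+\varepsilon})\bigr).
\end{equation}
By \eqref{1-3}, this equals $Z(\sigma)T+O(X^{2(r-\sigma)}T^\varepsilon)$ when $u=\sigma$, and is $O(T^{1+\varepsilon})$ when $u=\sigma_c$. We also have the trivial bound $A(u+it)\ll X^{r-u}T^\varepsilon$ for $\sigma_c\leq u\leq r$.

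It remains to estimate
\[
\int_T^{2T}R(\sigma+it)\overline{A(\sigma+it)}\,dt=\frac1i\int_{\sigma+iT}^{\sigma+2iT}R(z)A(2\sigma-z)\,dz.
\]
We move the path to $\Re z=2\sigma-\sigma_c$. On the horizontal segments, with $u=\Re z$, the integrand is
\[
\ll X^{r-u}X^{r-2\sigma+u}T^\varepsilon=X^{2(r-\sigma)}T^\varepsilon.
\]
By the Cauchy--Schwarz inequality, \eqref{4-1} and \eqref{4-3}, the new vertical segment contributes
\[
\ll X^{r-2\sigma+\sigma_c}T^{1/2+\varepsilon}=X^{2(r-\sigma)}T^\varepsilon.
\]
Using \eqref{4-1} once more with $u=\sigma$, we arrive at
\[
\int_T^{2T}|\zeta_r(\sigma+it)|^2dt=Z(\sigma)T+O\bigl(T^{2(r-\sigma)/d+\varepsilon}\bigr).
\]
Summation over dyadic intervals gives the theorem.
\end{proof}

\section{Proof of Theorem \ref{T-2}}\label{sec-5}

The lower bounds come from a single peak of $D(\kappa y)$. Suppose that $y_0\geq1$, $Y\geq2$, and $\|w_jy_0\|\ll1/Y$ for all $j$ in some set $J$. Take $T=y_0Y$. By \eqref{2-1} we have $|D(\kappa y)|\gg Y^{|J|}$ for $y_0\leq y\leq y_0+1/Y$, and so
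\begin{equation}\label{5-1}
I_2(\sigma,T)\gg y_0^{2\sigma-1}Y^{2|J|-1}=T^{2\sigma-1}Y^{2(|J|-\sigma)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-2}]
Write $\nu=\nu(\sigma)$, and note that $\sigma+\nu\geq1/2$. We first find large $T$ for which
\begin{equation}\label{5-2}
I_2(\sigma,T)\gg T^{2\sigma+2\nu}.
\end{equation}
If $\nu=0$, this holds for every $T$, by the observation after \eqref{2-1}.

Let $\nu>0$, let $J$ attain the maximum in the definition of $\psi(\sigma)$, and put $k=d(J)$. Choose $B\subset J$ with $d(B)=|B|=k$, an index $l\in B$, and a positive integer $q$ such that each $qw_j$ $(j\in J)$ is an integral combination of the periods indexed by $B$. For any $Y\geq2$, Dirichlet's theorem provides an integer $n$ with
\[
1\leq n\leq Y^{k-1},\qquad\|nw_j/w_l\|\leq1/Y\quad(j\in B).
\]
Then \eqref{5-1} applies with $y_0=qn/w_l$, and $T=y_0Y$ satisfies $Y\leq T\ll Y^k$. As $|J|-\sigma=k\psi(\sigma)>0$, we obtain \eqref{5-2} for this $T$. If $\w$ is of Roth type, then moreover $n\gg Y^{k-1-\varepsilon}$, so $T=Y^{k+o(1)}$.

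Suppose that (ii) is false. Then $M(\sigma,U)\ll U^{1+2\nu'}$ for some $\nu'$ with $-\sigma<\nu'<\nu$. By \eqref{2-4} we get $I_2(\sigma,T)\ll T^{2\sigma+2\nu'}$ for all $T$, which contradicts \eqref{5-2}. This proves (ii).

Now let $\w$ be of Roth type. The upper bound for $M(\sigma,T)$ follows from \eqref{3-1}. Fix $0<\eta<1$. By \eqref{3-1}, the ranges $t<T^{1-\eta}$ and $t>T^{1+\eta}$ contribute $o(T^{2\sigma+2\nu})$ to \eqref{2-4}. Hence, for large $T$, \eqref{5-2} implies
\[
M(\sigma,T^{1+\eta})\gg T^{1+2\nu-\eta|2\sigma-1|}.
\]
For every large $U$, the construction above supplies such a $T$ with $T=U^{1/(1+2\eta)+o(1)}$, and then $T^{1+\eta}\leq U$. Since $\eta$ is arbitrary, $M(\sigma,U)\geq U^{1+2\nu-o(1)}$.

Finally, \eqref{3-2} and (ii) give $\mu(\sigma)=\nu(\sigma)$ for $\sigma\leq r-d$. In particular $\mu(r-d)=1/2$. Since $\mu$ is convex and vanishes for $\sigma\geq r$, the remaining bound follows.
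\end{proof}

\section{Proof of Theorem \ref{T-3}}\label{sec-6}

From now on $r=2$ and $\w=(1,\omega)$, where $0<\omega<1$ is irrational. Put
\[
W(n)=\frac{n^{\sigma-1}}{\|n\omega\|+n/T}.
\]
For every integer $n\geq1$ we have
\begin{equation}\label{6-1}
\int_{n-1/2}^{n+1/2}|D(\kappa y)|^2y^{2\sigma-1}dy\ll TW(n)^2.
\end{equation}
Indeed, $\|n\omega\|\leq\|y\|+\|\omega y\|$ on this interval. Hence, for $n\leq T$, \eqref{2-1} gives
\[
|D(\kappa y)|^2\ll\frac1{(\|n\omega\|+n/T)^2}\left\{\frac1{(\|y\|+n/T)^2}+\frac1{(\|\omega y\|+n/T)^2}\right\},
\]
and the integral of the expression in braces is $O(T/n)$. For $n>T$ we use the second case of \eqref{2-1}, together with $TW(n)^2\asymp n^{2\sigma-1}(T/n)^3$.

Let $N=N(K,H)$ be the number of positive integers $n<2K$ with $\|n\omega\|\leq1/H$. Dividing the sum of \eqref{6-1} over $n\leq T$ into dyadic ranges, we find that
\begin{equation}\label{6-2}
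I_2(\sigma,T)\ll T^{2\sigma}+T\sum_{K,H}K^{2\sigma-2}NH^2,
\end{equation}
where $K,H\geq1$ run over powers of $2$ with $KH\leq T$.

\begin{proof}[Proof of Theorem \ref{T-3}\,{\rm(i)}]
Theorem \ref{T-2}(ii) shows that the exponent is at least $\max\{1,2-2\sigma\}$. If $0<\tau'<\tau$, then $\|q\omega\|\leq q^{-\tau'}$ for infinitely many $q$. Taking $y_0=q$ and $Y=q^{\tau'}$ in \eqref{5-1}, we get
\[
I_2(\sigma,T)\gg T^{2\sigma-1+2(2-\sigma)\tau'/(\tau'+1)}
\]
for arbitrarily large $T$. The lower bound now follows from \eqref{2-4}, as in Section \ref{sec-5}.

For $\tau=\infty$ the upper bound is contained in Proposition \ref{P-3}. Otherwise take $\tau'>\tau$, and put $\vartheta=\tau'/(\tau'+1)>1/2$. In view of \eqref{2-3}, it suffices to prove that each term $TK^{2\sigma-2}NH^2$ of \eqref{6-2} is $O(T^{2\sigma+m})$, where
\[
m=\max\{0,\ 1-2\sigma,\ 2\vartheta(2-\sigma)-1\}.
\]
Write $K=T^{1-u}$ with $0\leq u\leq1$, and suppose that $N\geq1$. Each integer $n$ counted by $N$ gives a point $(n,n\omega-h)$, $h\in\mathbb{Z}$, of a lattice of determinant $1$, lying in the rectangle $[-2K,2K]\times[-1/H,1/H]$.

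If two of these points are linearly independent, then Pick's theorem, applied to the convex hull of the points and the origin, gives $N\ll K/H$. In particular $H\ll K$. The term is then $O(T^{2\sigma+f_1(u)})$, where
\[
f_1(u)=(1-2\sigma)u+\min\{u,1-u\}.
\]
The maximum of $f_1$ is attained at $u=0$, $1/2$ or $1$, where its values are $0$, $1-\sigma$ and $1-2\sigma$. None of them exceeds $m$.

If not, all the points are multiples of a single lattice point, with first coordinate $q\geq1$, say. Then $N\leq2K/q$ and $N\leq1/(H\|q\omega\|)\ll q^{\tau'}/H$, whence $N^{\tau'+1}\ll K^{\tau'}/H$. Thus $H\ll K^{\tau'}$ and $NH^2\ll K^\vartheta H^{1+\vartheta}$. The term is now $O(T^{2\sigma+f_2(u)})$, where
\[
f_2(u)=(2-2\sigma)u-1+\vartheta(1-u)+(1+\vartheta)\min\{u,\tau'(1-u)\}.
\]
The maximum of $f_2$ is attained at $u=0$, $\vartheta$ or $1$, where its values are $\vartheta-1$, $2\vartheta(2-\sigma)-1$ and $1-2\sigma$. Again none of them exceeds $m$. Letting $\tau'\to\tau$ finishes the proof.
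\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3}\,{\rm(ii)}]
Here $\|n\omega\|\gg1/n$. The integers counted by $N$, and their positive differences, are therefore $\gg H$. So $N\ll K/H$, and $N=0$ unless $H\ll K$. By \eqref{6-2},
\[
I_2(1/2,T)\ll T+T\sum_K\min\{K,T/K\}\ll T^{3/2}.
\]
Hence Lemma \ref{L-4} applies with $X=T^{1/2}$, $\sigma_1=1/2$ and $b=3/2$, and shows that \eqref{4-1} holds with $\varepsilon=0$ for $1\leq u\leq3/2$. Also \eqref{4-2} and \eqref{4-3} hold with $\varepsilon=0$.

We have $c(\lambda)=1$, and the number of $\lambda\leq x$ is $x^2/(2w_1w_2)+O(x)$. Thus $A(u+it)\ll X^{2-u}$ for $1/2\leq u\leq1$, and
\[
\int_T^{2T}|A(1+it)|^2dt=\frac{T\log T}{2w_1w_2}+O(T),\qquad
\int_T^{2T}|A(\tfrac12+it)|^2dt\ll X^3.
\]
We treat the integral of $R(z)A(2-z)$ as in Section \ref{sec-4}, moving the path from $\Re z=1$ to $\Re z=3/2$. The horizontal segments give $O(X^2)$, and the vertical segment gives $O((X\cdot X^3)^{1/2})$. Both are $O(T)$, as is the integral of $|R(1+it)|^2$. Summation over dyadic intervals completes the proof.
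\end{proof}

\begin{remark}
Part (ii) does not extend to all periods of Roth type. Almost every $\omega$ has type $1$ and, by Khintchine's theorem, satisfies $q\|q\omega\|<1/(\log q\log\log q)$ for infinitely many $q$. Taking $y_0=q$ and $Y=1/\|q\omega\|$ in \eqref{5-1}, we get $I_2(1,T)\gg T^2\log T\log\log T$ for arbitrarily large $T$. By \eqref{2-4}, $M(1,T)$ is not $O(T\log T)$ for such $\omega$.
\end{remark}

\section{A lower bound on short intervals}\label{sec-7}

In this section and the next, $\omega$ is of type $1$. Thus
\[
\nu(\sigma)=\max\{0,\ (1-\sigma)/2,\ 1/2-\sigma\}.
\]

\begin{prop}\label{P-7}
Let $\sigma=-1$ or $\sigma=1/4$, and let $\eta>0$. There exist $L\geq1$ and $c>0$ such that, for all large $T$,
\[
\max_{|v|\leq L}|\zeta_2(\sigma+it+iv)|\geq cT^{\nu(\sigma)}
\]
holds for all $t\in[T,2T]$ outside a set of measure at most $\eta T$.
\end{prop}

The essential point is that the largest of the numbers $W(n)$ dominates its neighbours.

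\begin{lemma}\label{L-7}
Let $\sigma=1/4$, and let $W(n)$ attain its maximum $W_*$ at $n=n_0$. Then
\begin{equation}\label{7-1}
W_*\gg T^{1/8},\qquad n_0\ll T^{1/2},\qquad\|n_0\omega\|\ll T^{-1/8},
\end{equation}
and, uniformly for $L\geq1$,
\begin{equation}\label{7-2}
\sum_{n\neq n_0}\frac{W(n)^2}{(1+L|\log(n/n_0)|)^4}\ll L^{-3/4}W_*^2.
\end{equation}
\end{lemma}

\begin{proof}
There is $n\leq T^{1/2}$ with $\|n\omega\|\leq T^{-1/2}$, and this $n$ satisfies $W(n)\geq T^{1/8}/2$. Since $W_*\leq Tn_0^{-7/4}$ and $W_*\leq1/\|n_0\omega\|$, we obtain \eqref{7-1}.

Let $K>0$ and $0<h\leq1$. List the integers in $[K,Ke^{2h}]$ as $n_1,n_2,\dots$, in such a way that $W(n_1)\geq W(n_2)\geq\cdots$. For $k\geq2$, two of $n_1,\dots,n_k$ differ by an integer $q$ with $1\leq q\ll hK/k$. For each $j\leq k$ we have
\[
\|n_j\omega\|+n_j/T\leq K^{-3/4}/W(n_k),
\]
so $\|q\omega\|+q/T$ is at most twice the right-hand side. Consequently
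\[
W_*\geq W(q)\gg(k/h)^{3/4}W(n_k),
\]
and so $\sum_{k\geq2}W(n_k)^2\ll h^{3/2}W_*^2$.

Taking $K=n_0e^{-h}$ and $n_1=n_0$, we see that the terms of \eqref{7-2} with $|\log(n/n_0)|\leq h$ contribute $O(h^{3/2}W_*^2)$. The case $h=1$ shows that the sum of $W(n)^2$ over any interval $[K,Ke^2]$ is $O(W_*^2)$. Hence the other terms contribute $O((Lh)^{-4}W_*^2)$. We choose $h=L^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-7}]
We take $T$ large in terms of $L$, and let $T\leq t\leq2T$. Implied constants are independent of $L$ unless otherwise indicated.

If $\sigma=1/4$, take $n_0$ from Lemma \ref{L-7} and put $b=1/2$. If $\sigma=-1$, take $n_0=1$ and $b=\min\{1/4,(\omega^{-1}-1)/2\}$. Let $\mathcal{P}=\mathbb{Z}\cup\omega^{-1}\mathbb{Z}$, so that $2\pi i\mathcal{P}$ is the set of poles of $D$. In the first case, by \eqref{7-1}, the interval $[n_0-b,n_0+b]$ contains exactly two points of $\mathcal{P}$, namely $n_0$ and a point $x_0$ with $|x_0-n_0|=\|n_0\omega\|/\omega$. In the second case it contains only $n_0$. In both cases its endpoints are at distance $\gg1$ from $\mathcal{P}$.

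Fix a smooth function $\varphi$ supported in $[-1,1]$ with integral $1$, and put $\Phi(z)=\int\varphi(v)e^{ivz}dv$. Then $\Phi$ is entire, $\Phi(0)=1$, and $\Phi(x)\ll(1+|x|)^{-2}$ for real $x$. Consider
\begin{align*}
G(t)&=\int_{-1}^1F(s+iLv)n_0^{-iLv}\varphi(v)\,dv\\
&=\int_{1/2}^\infty D(\kappa y)y^{s-1}\Phi\bigl(L\log(y/n_0)\bigr)dy.
\end{align*}
By \eqref{2-5} and \eqref{2-6},
\begin{equation}\label{7-3}
G(t)\ll T^{\sigma-1/2}\max_{|v|\leq L}|\zeta_2(s+iv)|+T^{-1}.
\end{equation}
Write $G=G_1+G_2$, where $G_1$ is the integral over $|y-n_0|\leq b$.

To evaluate $G_1$, we apply the residue theorem to the region
\[
n_0-b\leq|y|\leq n_0+b,\qquad0\leq\arg y\leq1.
\]
On the two arcs and on the segment $\arg y=1$, the point $\kappa y$ is at distance $\gg1$ from $2\pi i\mathcal{P}$. Writing $\alpha=\arg y$, we therefore have $D(\kappa y)\ll e^{O(n_0\alpha)}$ there. Also $y^{s-1}\ll n_0^{\sigma-1}e^{-t\alpha}$, and the factor $\Phi$ is $O_L(1)$. Since $n_0\ll T^{1/2}$, these three sides contribute $O_L(n_0^\sigma/T)$.

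The poles inside the region are at $y=x\xi$, where $x\in\mathcal{P}$, $|x-n_0|<b$ and $\xi=2\pi i/\kappa=e^{i\theta}\cos\theta$. They are simple, and so
\begin{equation}\label{7-4}
G_1(t)=\xi^s\sum_{x\in\mathcal{P},\ |x-n_0|<b}C_xx^{it}+O_L(n_0^\sigma/T),
\end{equation}
where
\[
C_x=x^{\sigma-1}\Phi\bigl(L\log(x\xi/n_0)\bigr)\operatorname*{Res}_{z=2\pi ix}D(z)
\]
does not depend on $t$. We have $|\xi^s|\asymp1$. Since $\Phi(L\log\xi)\to1$ as $T\to\infty$, we also have
\[
|C_{n_0}|\asymp n_0^{\sigma-1}/\|n_0\omega\|.
\]

Suppose first that $\sigma=-1$. Then \eqref{7-4} gives $|G_1(t)|\gg1$. Since $\|n\omega\|\gg n^{-5/4}$, we have $W(n)\ll n^{-3/4}$, so $I_2(-1,T)\ll T$ by \eqref{6-1}. Plancherel's theorem yields $\int|G_2(t)|^2dt\ll L^{-4}T$. If $L$ is large enough, it follows that $|G(t)|\gg1$ outside a set of measure $\eta T$. As $\nu(-1)=3/2$, the assertion follows from \eqref{7-3}.

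Now suppose that $\sigma=1/4$. Put $\ell=\log(x_0/n_0)$, so that $|\ell|\asymp\|n_0\omega\|/n_0$. For a suitable real number $\alpha_0$ independent of $t$,
\[
|C_{n_0}n_0^{it}+C_{x_0}x_0^{it}|\geq|C_{n_0}|\,|\sin(\ell t+\alpha_0)|.
\]
Fix $0<\delta<1$. Outside a subset of $[T,2T]$ of measure $O(\delta T)$, we have $|\sin(\ell t+\alpha_0)|\geq\delta\min\{1,|\ell|T\}$. For these $t$, and $T$ large, \eqref{7-4} and \eqref{7-1} give
\[
|G_1(t)|\gg\delta n_0^{-3/4}\min\Bigl\{\frac1{\|n_0\omega\|},\frac{T}{n_0}\Bigr\}\geq\delta W_*.
\]
On the other hand, $|\log(y/n_0)|\gg|\log(n/n_0)|$ whenever $n\neq n_0$ and $|y-n|\leq1/2$. By Plancherel's theorem, \eqref{6-1} and \eqref{7-2},
\[
\int_T^{2T}|G_2(t)|^2dt\ll L^{-3/4}TW_*^2.
\]
Hence $|G(t)|\gg\delta W_*\gg\delta T^{1/8}$ outside a set of measure $O((\delta+\delta^{-2}L^{-3/4})T)$. We choose first $\delta$ and then $L$ so that this measure is at most $\eta T$. As $\nu(1/4)=3/8$, the assertion again follows from \eqref{7-3}.
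\end{proof}

\section{Proof of Theorem \ref{T-4}}\label{sec-8}

We use the following standard compactness theorem.

\begin{lemma}[{\cite[Theorem 4.1.9]{Ho}}]\label{L-8}
Let $(u_j)$ be a sequence of subharmonic functions on a plane domain, uniformly bounded above on compact subsets. Either $u_j\to-\infty$ locally uniformly, or some subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$. Along such a subsequence, $\limsup_j\max_Su_j\leq\max_Su$ for every non-empty compact set $S$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T-4}]
For $T\leq t\leq2T$ and $z=x+iy$, put
\[
u_{T,t}(z)=\frac{\log|\zeta_2(z+it)|}{\log T}.
\]
On any fixed disc these functions are subharmonic and, by \eqref{3-2}, uniformly bounded above for large $T$. Fix $\sigma_2>2$ so large that $|\zeta_2(\sigma_2+it)|\geq a^{-\sigma_2}/2$ for all $t$. Then $u_{T,t}(\sigma_2)\to0$ uniformly, so the first alternative in Lemma \ref{L-8} cannot occur on a disc containing $\sigma_2$. Thus every sequence $u_{T_j,t_j}$ with $T_j\to\infty$ has a subsequence which converges in $L^1_{\mathrm{loc}}(\mathbb{C})$. In particular, for each compact set $S$, the norms $\|u_{T,t}\|_{L^1(S)}$ are uniformly bounded for large $T$. We claim that
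\begin{equation}\label{8-1}
\lim_{T\to\infty}\frac1T\int_T^{2T}\iint_S|u_{T,t}(z)-\nu(x)|\,dx\,dy\,dt=0.
\end{equation}

For each fixed $m\geq1$, \eqref{3-1} and Markov's inequality show that
\begin{equation}\label{8-2}
\iint_{|z|\leq m}|\zeta_2(z+it)|^2T^{-2\nu(x)}dx\,dy\leq T^{1/m}
\end{equation}
for all $t\in[T,2T]$ outside a set of measure $o(T)$. The same is then true if $m=m(T)$ tends to infinity slowly enough. Fix $\eta>0$, and let $\mathcal{G}_T$ be the set of $t\in[T,2T]$ which satisfy \eqref{8-2} with $m=m(T)$, as well as the inequality of Proposition \ref{P-7} for both values of $\sigma$. For large $T$, its measure is at least $(1-3\eta)T$.

Let $u$ be a subharmonic limit of a sequence $u_{T_j,t_j}$ with $T_j\to\infty$ and $t_j\in\mathcal{G}_{T_j}$. By \eqref{8-2}, the part of any fixed disc on which $u_{T_j,t_j}(z)>\nu(x)+\varepsilon$ has area tending to $0$. Hence $u(z)\leq\nu(x)$ almost everywhere, and then everywhere, by the sub-mean value inequality.

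The function $\nu(x)$ is harmonic in each of the three domains
\[
x<0,\qquad0<x<1,\qquad x>1,
\]
so $u(z)-\nu(x)$ is subharmonic and non-positive in each of them. It also takes the value $0$ in each of them, by the last assertion of Lemma \ref{L-8}. For the first two domains we apply that assertion to the vertical segments through $-1$ and $1/4$ given by Proposition \ref{P-7}, and for the third to the point $\sigma_2$. By the maximum principle, $u(z)=\nu(x)$ in all three domains.

Therefore the integral over $S$ in \eqref{8-1} tends to $0$ uniformly for $t\in\mathcal{G}_T$. It is bounded independently of $\eta$ for the other $t$. Since $\eta$ is arbitrary, \eqref{8-1} follows.

Now let $g$ and $h$ be smooth compactly supported functions on $\mathbb{R}$, where $h\geq0$ is supported in $[-1,1]$ and has integral $1$. Put $\chi(z)=g(x)h(y)$. For large $T$, Green's formula gives
\begin{equation}\label{8-3}
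\sum_{\beta+i\gamma}g(\beta)h(\gamma-t)=\frac{\log T}{2\pi}\iint u_{T,t}(z)\Delta\chi(z)\,dx\,dy,
\end{equation}
where the sum is over the zeros of $\zeta_2(s)$. Taking $g\geq0$, we see in particular that a fixed vertical strip contains only $O(\log T)$ zeros with ordinate within distance $1$ of $T$ or $2T$.

The slope of $\nu$ increases by $1/2$ at $0$ and by $1/2$ at $1$. Hence
\[
\iint\nu(x)\Delta\chi(z)\,dx\,dy=\int\nu(x)g''(x)\,dx=\frac{g(0)+g(1)}2.
\]
Integrating \eqref{8-3} over $T\leq t\leq2T$ and using \eqref{8-1}, we conclude that
\[
\sum_{T<\gamma\leq2T}g(\beta)=\bigl(g(0)+g(1)+o(1)\bigr)\frac{T}{4\pi}\log T.
\]
By dyadic summation, the same formula holds for the sum over $0<\gamma\leq T$. The theorem follows on approximating the characteristic functions of $(-\delta,\delta)$, $(1-\delta,1+\delta)$ and $[-C,C]$ from above and below by smooth functions $g$.
\end{proof}

\end{document}
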